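\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\cX{\mathcal{X}}
\def\T{\mathbb{T}}
\def\EXP{\mathbb{E}}
\def\eps{\varepsilon}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}

\title[A short proof of the rate of mixing]
{A short proof of the rate of mixing and the central limit theorem
for simple random walks on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Czudek and Dolgopyat proved superpolynomial mixing and the central limit
theorem for simple random walks on the circle with a Diophantine step and
smooth transition probabilities. We give a short proof in which their analysis
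of accelerated walks is replaced by one binomial identity. The resulting mixing
bound needs fewer derivatives and has no logarithmic factor.
\end{abstract}

\maketitle

\section{Introduction}

A random walk on $\mathbb{Z}$ in a quasiperiodic environment gives rise to a
Markov chain on the circle, which records the environment as the particle sees
it. The main theorem of Czudek and Dolgopyat \cite{CD} says that for a
Diophantine frequency and smooth data this chain mixes faster than any power of
time. In this note we give an elementary proof of that theorem. Along the way
we recover their general criterion for mixing, their estimate for the Poisson
equation and their central limit theorem.

Let $\cX$ be a compact metric space. A \emph{Markov operator} is a positive
linear map $P$ of the space $C(\cX)$ of real continuous functions to itself
with $P1=1$. It has norm one with respect to $\|\cdot\|_\infty$. A Borel
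probability measure $\nu$ is \emph{stationary} if $\nu(P\phi)=\nu(\phi)$ for
all $\phi\in C(\cX)$, where $\nu(\phi)=\int\phi\,d\nu$. At least one such
measure exists, by the Krylov--Bogoliubov theorem. For $0<\eps<1$ we call $P$
\emph{$\eps$-lazy} if
\[
P=\eps I+(1-\eps)Q\quad\text{for some Markov operator }Q,
\]
that is, if from every point the chain stays put with probability at least
$\eps$. The following statement contains \cite[Theorem 1]{CD}.

\begin{theorem}\label{T:mixing}
If an $\eps$-lazy Markov operator $P$ has only one stationary measure $\nu$,
then $P^n\phi\to\nu(\phi)$ uniformly for every $\phi\in C(\cX)$.
\end{theorem}

We turn to the circle $\T=\mathbb{R}/\mathbb{Z}$. Given an irrational $\alpha$
and a continuous $\p:\T\to(0,1)$, put $\q=1-\p$ and let $(X_n)$ be the chain
with the Markov operator
\[
T\psi(x)=\p(x)\psi(x+\alpha)+\q(x)\psi(x-\alpha).
\]
Thus $\EXP_x\psi(X_n)=T^n\psi(x)$. The function $\p$ is \emph{symmetric} if
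$\int_\T\log(\p/\q)\,dx=0$, and \emph{asymmetric} otherwise.

Unique ergodicity and mixing for Diophantine $\alpha$ and smooth $\p$ are due
to Sinai \cite{Sinai}. For asymmetric $\p$ the arithmetic condition was removed
by Kaloshin and Sinai \cite{KS}. For symmetric $\p$ of bounded variation and
any irrational $\alpha$, unique ergodicity is due to Conze and Guivarc'h
\cite{CG}. Mixing in that case was obtained for generic $\p$ in \cite{Cz} and
for all such $\p$ in \cite{CD}.

From now on $\alpha$ is Diophantine of type $(c,\tau)$, where $c>0$ and
$\tau\ge0$. With $\langle t\rangle$ denoting the distance from $t$ to
$\mathbb{Z}$, this means that
\begin{equation}\label{E:dioph}
\langle n\alpha\rangle\ge c|n|^{-1-\tau}\quad\text{for all integers }n\neq0.
\end{equation}
Let $m_0$ be the least integer greater than $1+\tau$, and set
\[
d=\begin{cases}2m_0&\text{if $\p$ is symmetric,}\\
m_0&\text{if $\p$ is asymmetric.}\end{cases}
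\]
We write $C^r=C^r(\T)$ and
$\|\psi\|_{C^r}=\max_{0\le j\le r}\|\psi^{(j)}\|_\infty$. The operator $T$ is
not lazy, but $T^2$ is, so we solve the Poisson equation for $T^2$.

\begin{theorem}\label{T:poisson}
Let $r\ge0$ be an integer and $\p\in C^{r+d+m_0}$. Then $T$ has a unique
stationary measure $\nu$. There is a constant $A$ such that for every
$\psi\in C^{r+d}$ one can find $\varphi\in C^r$ with
\[
T^2\varphi-\varphi=\psi-\nu(\psi),\qquad
\|\varphi\|_{C^r}\le A\|\psi\|_{C^{r+d}}.
\]
The same assertion holds with $T$ in place of $T^2$.
\end{theorem}

The assertion for $T$ is \cite[Theorem 4]{CD}. As in \cite[Corollary 5]{CD}, it
gives the central limit theorem by the method of Gordin and Lif\v{s}ic
\cite{GL}.

\begin{corollary}\label{C:clt}
Let $\p\in C^{d+m_0}$, $\psi\in C^d$ and $\nu(\psi)=0$, and let $X_0$ have law
$\nu$. Then the processes $N^{-1/2}\sum_{1\le n\le Nt}\psi(X_n)$, $t\in[0,1]$,
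converge in law to $\sigma W$ for some $\sigma\ge0$, where $W$ is standard
Brownian motion.
\end{corollary}

\begin{proof}
Write $\psi=T\varphi-\varphi$ with $\varphi$ continuous and put
$D_n=T\varphi(X_n)-\varphi(X_{n+1})$. The partial sums of $\psi(X_n)$ and of
$D_n$ differ by at most $2\|\varphi\|_\infty$. The $D_n$ are bounded stationary
martingale differences, and they are ergodic because $\nu$ is the only
stationary measure. The rescaled partial sums of any such sequence converge in
law to $\sigma W$ with $\sigma^2=\EXP D_1^2$, see \cite[Theorem 23.1]{Bill}.
\end{proof}

We now state the main theorem.

\begin{theorem}\label{T:rate}
Let $k\ge1$ be an integer, $r=kd$ and $\p\in C^{r+m_0}$. There is a constant
$A$ such that for all $\psi\in C^r$, $x\in\T$ and $n\ge1$,
\[
\big|\EXP_x\psi(X_n)-\nu(\psi)\big|\le A\|\psi\|_{C^r}\,n^{-k/2}.
\]
\end{theorem}

This implies \cite[Theorem 6]{CD}, where the rate is $n^{-k/2}\ln n$ with
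$r=6km_0$ for symmetric $\p$ and $r=4km_0$ for asymmetric $\p$. Here the two
values of $r$ are $2km_0$ and $km_0$.

\begin{remark}
The idea of solving the Poisson equation for $T^2$ repeatedly is taken from
\cite{CD}. There it is combined with conditioning on the path of an accelerated
walk, repeated Abel summation, and Fourier and moderate deviation estimates for
sums of geometric waiting times. The general criterion also uses a local limit
theorem. We replace all of these tools by Lemma \ref{L:lazy}. Up to the value
of the constant, that lemma is due to Foguel and Weiss \cite[Lemma 2.1]{FW};
see also \cite[Theorem 4.5.3]{Nev} and \cite[Theorem 3.1]{Dun}.

The reduction of the Poisson equation to two first order equations is also
taken from \cite{CD}, which builds on \cite{Sinai}. We shorten it by treating
the mean of $\psi$ as an unknown, so that Sinai's formulas for the stationary
density are not needed. We also apply it directly to $T^2$. (The arXiv version
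of \cite{CD} passes to $T^2$ by solving the equation for $T$ twice, which as
written inverts $(T-I)^2$ instead of $T^2-I$.) Lemma \ref{L:coh} is classical,
and the way small divisors are summed in its proof is R\"ussmann's \cite{Rus}.
Both lemmas are proved below.
\end{remark}

\section{The proof of Theorem \ref{T:mixing}}

Operator norms are taken with respect to $\|\cdot\|_\infty$.

\begin{lemma}\label{L:lazy}
If $P$ is $\eps$-lazy, then $\|P^{n-1}(P-I)\|\le(\eps n)^{-1/2}$ for all
$n\ge1$.
\end{lemma}

\begin{proof}
Differentiate the identity
\[
\big(tI+(1-t)Q\big)^n=\sum_{j=0}^n\binom nj t^j(1-t)^{n-j}Q^{n-j}
\]
at $t=\eps$ and multiply by $\eps(1-\eps)$. Since $(1-\eps)(I-Q)=I-P$, we get
\[
\eps n\,P^{n-1}(I-P)
=\sum_{j=0}^n\binom nj\eps^j(1-\eps)^{n-j}\,(j-\eps n)\,Q^{n-j}.
\]
As $\|Q\|=1$, the norm of the right side is at most
$\EXP|B-\eps n|\le\sqrt{\operatorname{Var}B}\le\sqrt{\eps n}$, where $B$ is a
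binomial random variable with parameters $n$ and $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:mixing}]
Let $x_n$ be a point where $|P^n\phi-\nu(\phi)|$ is largest, and define
probability measures by $\mu_n(h)=P^nh(x_n)$. By Lemma \ref{L:lazy},
$\mu_n(Ph-h)\to0$ for every $h\in C(\cX)$. Hence every weak limit point of
$(\mu_n)$ is stationary and so equals $\nu$. By compactness $\mu_n\to\nu$, and
$\|P^n\phi-\nu(\phi)\|_\infty=|\mu_n(\phi)-\nu(\phi)|\to0$.
\end{proof}

\section{The proof of Theorem \ref{T:poisson}}

Let $Uh(x)=h(x+2\alpha)$. The symbol $\int$ denotes the Lebesgue integral over
$\T$.

\begin{lemma}\label{L:coh}
Let $s\ge0$ be an integer. If $h\in C^{s+m_0}$ and $\int h=0$, then $Uu-u=h$
has a solution $u\in C^s$ with $\|u\|_{C^s}\le A_s\|h\|_{C^{s+m_0}}$, where
$A_s$ does not depend on $h$.
\end{lemma}

\begin{proof}
By \eqref{E:dioph} the points $2n\alpha\in\T$ with $|n|\le N$ are at least
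$\delta=c(4N)^{-1-\tau}$ apart, and one of them is $0$. Therefore
\[
\sum_{0<|n|\le N}\langle2n\alpha\rangle^{-2}
\le2\sum_{j\ge1}(j\delta)^{-2}=O(N^{2+2\tau}).
\]
So the terms with $2^l\le|n|<2^{l+1}$ contribute $O(4^{l(1+\tau-m_0)})$ to
$K=\sum_{n\ne0}n^{-2m_0}\langle2n\alpha\rangle^{-2}$, and $K$ is finite.

Define Fourier coefficients by $\hat u(0)=0$ and
$\hat u(n)=\hat h(n)/(e^{4\pi in\alpha}-1)$ for $n\ne0$. Since
$|e^{2\pi it}-1|\ge\langle t\rangle$, the Cauchy--Schwarz inequality and
Parseval's identity give
\[
\sum_{n\ne0}|n|^s|\hat u(n)|
\le\sqrt K\,\Big(\sum_{n\ne0}n^{2(s+m_0)}|\hat h(n)|^2\Big)^{1/2}
\le\sqrt K\,\|h\|_{C^{s+m_0}}.
\]
Thus the Fourier series of $u$ converges in $C^s$ to the required solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:poisson}]
In two steps the chain moves by $2\alpha$ with probability
$a(x)=\p(x)\p(x+\alpha)$, moves by $-2\alpha$ with probability
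$b(x)=\q(x)\q(x-\alpha)$, and otherwise returns to $x$. Hence
\[
T^2\varphi-\varphi=a\,(U\varphi-\varphi)-b\,(\varphi-U^{-1}\varphi).
\]
Define $\lambda>0$ by $\log\lambda=\int\log(a/b)=2\int\log(\p/\q)$, so that
$\lambda=1$ exactly when $\p$ is symmetric. Apply Lemma \ref{L:coh} to
$\log(a/b)-\log\lambda\in C^{r+d+m_0}$ and exponentiate the solution. This
gives a positive $g\in C^{r+d}$ with $a/b=\lambda\,Ug/g$. The positive function
$w=g/b\in C^{r+d}$ satisfies $wa=\lambda Ug$ and $wb=g$, and so
\begin{equation}\label{E:factor}
w\,(T^2\varphi-\varphi)=(\lambda U-I)\big[g\,(\varphi-U^{-1}\varphi)\big].
\end{equation}

We claim that there are $\kappa\in\mathbb{R}$ and $f\in C^{r+m_0}$ with
\begin{equation}\label{E:first}
(\lambda U-I)f=w\,(\psi-\kappa),\qquad \int\frac fg=0,\qquad
\|f\|_{C^{r+m_0}}\le A'\|\psi\|_{C^{r+d}},
\end{equation}
where $A'$ does not depend on $\psi$. In the estimates we use that
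multiplication by a fixed $C^s$ function is a bounded operator on $C^s$.

\medskip
\noindent\textbf{I. Symmetric case.}
Here $\lambda=1$ and $d=2m_0$. Take $\kappa=\int w\psi\big/\int w$. Then
$|\kappa|\le\|\psi\|_\infty$ and $\int w(\psi-\kappa)=0$, so Lemma \ref{L:coh}
gives a solution $f_0$ of the first equation in \eqref{E:first} with the
required bound. To get $f$, subtract from $f_0$ the constant
$\int g^{-1}f_0\big/\int g^{-1}$, whose modulus is at most $\|f_0\|_\infty$.

\medskip
\noindent\textbf{II. Asymmetric case.}
Here $\lambda\ne1$ and $d=m_0$. Since $U$ is an invertible isometry of
$C^{r+m_0}$, the operator $\lambda U-I$ has on this space the bounded inverse
\[
R=\sum_{j\ge1}(\lambda U)^{-j}\quad\text{if }\lambda>1,\qquad
R=-\sum_{j\ge0}(\lambda U)^{j}\quad\text{if }\lambda<1.
\]
In both cases $Rw$ is nowhere zero and has constant sign, and
$|R(w\psi)|\le\|\psi\|_\infty|Rw|$ pointwise. Thus
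$\kappa=\int g^{-1}R(w\psi)\big/\int g^{-1}Rw$ is well defined,
$|\kappa|\le\|\psi\|_\infty$, and $f=R\big(w(\psi-\kappa)\big)$ satisfies
\eqref{E:first}. The claim is proved.

\medskip
Now apply Lemma \ref{L:coh} to $U(f/g)$. We obtain $\varphi\in C^r$ with
$g\,(\varphi-U^{-1}\varphi)=f$ and
$\|\varphi\|_{C^r}\le A\|\psi\|_{C^{r+d}}$. By \eqref{E:factor} and
\eqref{E:first},
\[
T^2\varphi-\varphi=\psi-\kappa.
\]
Integrating against any stationary measure $\nu$ of $T$ gives
$\nu(\psi)=\kappa$. In particular all stationary measures agree on the dense
subspace $C^{r+d}$ of $C(\T)$, so there is only one. Finally,
$T^2-I=(T-I)(T+I)$ and $T$ is bounded on $C^r$, so the function
$\varphi+T\varphi$ gives the assertion for $T$.
\end{proof}

\section{The proof of Theorem \ref{T:rate}}

Let $P=T^2$ and $\eps=\min\{\min\p,\min\q\}$. The probability of returning to
$x$ in two steps is $\p(x)\q(x+\alpha)+\q(x)\p(x-\alpha)\ge\eps$, so $P$ is
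$\eps$-lazy.

Starting from $\varphi_0=\psi\in C^{kd}$, apply Theorem \ref{T:poisson} $k$
times to find $\varphi_j\in C^{(k-j)d}$ with
$(P-I)\varphi_j=\varphi_{j-1}-\nu(\varphi_{j-1})$ for $j=1,\dots,k$. Since
$P-I$ annihilates constants,
\[
\psi-\nu(\psi)=(P-I)^k\varphi_k,\qquad
\|\varphi_k\|_\infty\le A'\|\psi\|_{C^{kd}},
\]
with $A'$ independent of $\psi$. Given $n\ge1$, put
$N=\lfloor n/(2k)\rfloor$. Then
\[
T^n\psi-\nu(\psi)=T^{\,n-2kN}\big[P^N(P-I)\big]^k\varphi_k.
\]
Using $\|T\|=1$, Lemma \ref{L:lazy} and $N+1>n/(2k)$, we conclude that
\[
\|T^n\psi-\nu(\psi)\|_\infty
\le\big(\eps(N+1)\big)^{-k/2}\|\varphi_k\|_\infty
\le A'\Big(\frac{2k}{\eps}\Big)^{k/2}\|\psi\|_{C^{kd}}\;n^{-k/2}.
\]
This proves the theorem. \qed

\end{document}
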